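\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\bullet}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Weight systems invariant under partial duality]{Weight systems on $L$-spaces\\ that are invariant under partial duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16 (primary), 05C31, 05B35 (secondary)}
\keywords{Ribbon graph, $L$-space, four-term relation, partial dual, pivot}

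\begin{document}

\begin{abstract}
The $L$-space of a ribbon graph is acted on by Vassiliev moves and by Morse perestroikas (partial duals). In the orientable case, we find all functions of $L$-spaces that satisfy the four-term relation and are invariant under perestroikas. Equivalently, we classify the pivot-invariant $4$-invariants of graphs. They are spanned by the coefficients of two known polynomials and by one exceptional invariant, which is first needed in order $7$ and comes from the half-spin representation of $\mathfrak{so}_{10}$. In order $n\ge7$ they form a space of dimension $\binom{\lfloor n/2\rfloor}{2}+2n-3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite-type invariant of knots or links determines a weight system, that is, a function on chord diagrams satisfying the four-term relation. Many weight systems see only the intersection graph of a diagram. This led Lando~\cite{La} to write the relation for arbitrary graphs; its solutions are called $4$-invariants.

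For links, chord diagrams become ribbon graphs. Kleptsyn and Smirnov~\cite{KS} replaced the intersection graph by the $L$-space, a Lagrangian subspace over $\FF_2$; see~\cite{LZ} for the parallel theory of binary delta-matroids. Ribbon graphs have a symmetry that moves between links with different numbers of components, namely Chmutov's partial duality~\cite{Ch09}, or Morse perestroika. It is shown in~\cite{KS} that perestroikas act on $L$-spaces by exchanging coordinates, that they conjugate the two Vassiliev moves, and that on graphs they give the pivot of~\cite{ABS}.

Several invariants have since been found to respect both structures. One is the interlace polynomial, treated for graphs by Netrusova (see \cite{KS}) and for even binary delta-matroids by Kodaneva~\cite{Ko}. Another is the partial-dual genus polynomial of Gross, Mansour and Tucker~\cite{GMT}, which Chmutov~\cite{Ch23} proved to be a weight system. Its extensions to graphs and delta-matroids were studied by Yan and Jin~\cite{YJ}, Cheng~\cite{Che}, and Deng, Jin and Yan~\cite{DJY}. A third is a specialization of the transition polynomial of Dunaykin and Zhukov~\cite{DZ}. These works construct examples. To our knowledge, the space of all such invariants has not been described.

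In this paper we determine that space in every order, for $L$-spaces of orientable type. The first two examples are specializations of a polynomial $P(p,q)$, and the third is a polynomial $S(d)$. We prove that their coefficients give all the invariants up to order $6$. In each higher order, exactly one more invariant $X$ is needed. It is a state sum over the two-element subsets of a ten-element set.

The proof uses the Fourier transform on the set of graphs. After this transform the four-term relation has only two terms, and it becomes the equivalence of bases studied by Brown and Humphries~\cite{BH} and Janssen~\cite{Ja}. Their classification is the only substantial outside input. Invariance under perestroikas also becomes a two-term relation, provided that one vertex is left untransformed. We solve the two relations together.

We do not treat non-orientable ribbon graphs, or weight systems that do not come from functions on all $L$-spaces. In particular, the theorem does not settle whether Vassiliev invariants detect the orientation of knots (see~\cite{Ku} for recent progress).

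\subsection*{Plan of the paper}
Section~\ref{sec:moves} recalls the moves and states the theorem. In Section~\ref{sec:fourier} we rewrite the relations by the Fourier transform and obtain the three invariants from one construction. Section~\ref{sec:proof} proves that there are no others. Section~\ref{sec:misc} relates the answer to Lie algebras and lists open questions.

\section{Graphs, $L$-spaces and their moves}\label{sec:moves}

\subsection{Graphs}

All functions take values in $\QQ$. We identify a simple graph on an $n$-element set $V$ with its adjacency matrix over $\FF_2$. The nullity of a matrix $M$ is denoted by $\nu(M)$, and the empty matrix has nullity $0$.

Let $i\neq j$ be vertices. The first Vassiliev move $v_1$ toggles the edge $ij$. The second move $v_2$ adds row and column $i$ to row and column $j$. A \emph{$4$-invariant} is a function $f$ of the isomorphism class of a graph such that, for all $G,i,j$,
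\begin{equation}\label{eq:4T}
f(G)-f(v_1G)-f(v_2G)+f(v_1v_2G)=0 .
\end{equation}
The \emph{pivot} of $G$ along an edge $ab$ is obtained by the replacement
\begin{equation}\label{eq:pivot}
G_{kl}\ \mapsto\ G_{kl}+G_{ak}G_{bl}+G_{al}G_{bk},\qquad k,l\notin\{a,b\}.
\end{equation}

\begin{definition}
Let $\cW_n$ be the space of $4$-invariants of graphs on $n$ vertices that are unchanged by pivots.
\end{definition}

\subsection{Even $L$-spaces}

Consider $\FF_2^{2n}$ with the symplectic basis $e_i,f_i$ and the corresponding coordinates $x_i,y_i$. An \emph{$L$-space} is a Lagrangian subspace. It is \emph{even} if $\sum x_iy_i$ vanishes on it, as happens for orientable ribbon graphs. The even $L$-spaces transversal to $\langle f_1,\dots,f_n\rangle$ are the spaces $L(G)=\{(x,Gx)\}$, where $G$ is a graph.

The perestroika $\mu_i$ exchanges $x_i$ and $y_i$, and $\mu_I=\prod_{i\in I}\mu_i$. The Vassiliev moves extend to $L$-spaces by
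\[
v_1\colon\ y_i\mapsto y_i+x_j,\ \ y_j\mapsto y_j+x_i,\qquad\qquad v_2=\mu_iv_1\mu_i .
\]
The following translation is standard; compare \cite{Bo} and \cite[Sec.~5]{KS}.

\begin{proposition}
Restriction to the spaces $L(G)$ identifies $\cW_n$ with the space of functions on even $L$-spaces that satisfy~\eqref{eq:4T} and are invariant under perestroikas and renumbering.
\end{proposition}

\begin{proof}
Let $U$ be spanned by basis vectors with distinct indices, and suppose that $U\cap L=0$. If the index $k$ is not used, then $U+\langle e_k\rangle$ or $U+\langle f_k\rangle$ also meets $L$ trivially, since $L$ is isotropic. Hence some $\mu_IL$ has the form $L(G)$. If $f_j\notin L$, we can choose $I$ with $j\notin I$.

If $\mu_IL(G)=L(G')$ and $I\ne\emptyset$, then the induced subgraph $G[I]$ is nondegenerate, so it has an edge $ab$. The space $\mu_a\mu_bL(G)$ corresponds to the pivot along $ab$, with $a$ and $b$ interchanged. By induction on $|I|$, pivot-invariant functions extend uniquely to perestroika-invariant ones.

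It remains to check~\eqref{eq:4T} for the extension. If $f_j\in L$, both moves fix $L$. Otherwise take $I$ as above with $j\notin I$. The perestroikas $\mu_k$ with $k\ne i,j$ commute with the moves, and $\mu_i$ exchanges the moves. So the relation for $L$ follows from the relation for $G$.
\end{proof}

\subsection{The three invariants}

Let $I_B$ be the diagonal matrix with ones at the positions in $B$. Put
\begin{align*}
P_G(p,q)&=\sum_{A\subset V}p^{\nu(G[A])}\,q^{\nu(G[V\setminus A])},\\
S_G(d)&=\sum_{B\subset A\subset V}(-1)^{|B|}\,d^{\,\nu(G[A]+I_B)},\\
X_G&=\sum_{\sigma}3^{\#\{v\,:\,\sigma_v=\emptyset\}}\prod_{uv\text{ an edge of }G}(-1)^{|\sigma_u\cap\sigma_v|}.
\end{align*}
In the last sum, $\sigma$ assigns to each vertex either the empty set or a two-element subset of $\{1,\dots,10\}$.

The interlace polynomial is $P_G(x-1,1)$, and the partial-dual polynomial is $z^nP_G(z^{-1},z^{-1})$. The polynomial $S_G$ is the transition polynomial with weights $1,1,-1$.

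\begin{theorem}\label{thm:main}
The space $\cW_n$ is spanned by $X$ and the coefficients of $P$ and $S$. The invariant $X$ is a linear combination of these coefficients if and only if $n\le6$. The dimensions of $\cW_1,\dots,\cW_6$ are $1,2,3,5,7,11$, and
\[
\dim\cW_n=\binom{\lfloor n/2\rfloor}{2}+2n-3\qquad\text{for }n\ge7 .
\]
\end{theorem}

Dually, a linear combination of even $L$-spaces of order $n$ vanishes modulo four-term relations and perestroikas if and only if $P$, $S$ and $X$ vanish on it. These three invariants are multiplicative, so the quotient algebra has no nonzero nilpotents.

\section{The Fourier transform}\label{sec:fourier}

\subsection{The relations}

Let $(G,H)$ be the number of common edges of two graphs on $V$. Every function $f$ has a unique expansion
\[
f(G)=\sum_Hc(H)\,(-1)^{(G,H)} .
\]
The function $f$ is isomorphism-invariant if and only if its transform $c$ is. We call $c$ \emph{admissible} if $f\in\cW_n$.

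We regard $H$ as the Gram matrix of a basis $B$ in an $\FF_2$-space $E$ with an alternating form $\langle\,,\rangle$. We write $c(B)$ for $c(H)$ and apply graph terminology to bases. A \emph{basic move} replaces $u\in B$ by $u+v$, where $v\in B$ and $\langle u,v\rangle=1$. Two graphs are \emph{equivalent} if they are related by basic moves and isomorphisms.

Now let $\dim E=n-1$. For $T\in E^*$, let $B+T$ be the graph with one new vertex, joined to those $u\in B$ with $T(u)=1$. Thus $B+0=B\sqcup\pt$, where $\pt$ is an isolated vertex. For $s\in E$ put
\begin{equation}\label{eq:m}
M(B,s)=\sum_{T\in E^*}c(B+T)\,(-1)^{T(s)} .
\end{equation}

\begin{lemma}\label{l:fourier}
An isomorphism-invariant function $c$ is admissible if and only if it is constant on equivalence classes and satisfies the \emph{exchange relation}
\begin{equation}\label{eq:ex}
M(B_0\cup\{u\},\,v)=M(B_0\cup\{v\},\,u)
\end{equation}
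whenever $B_0\cup\{u\}$ and $B_0\cup\{v\}$ are bases of an $(n-1)$-dimensional space.
\end{lemma}

\begin{proof}
The difference $f(G)-f(v_1G)$ is twice the part of the expansion with $H_{ij}=1$. The map $v_2$ is linear. Its adjoint adds the $j$th basis vector of $H$ to the $i$th, and this preserves $H_{ij}$. Therefore~\eqref{eq:4T} says that $c$ is invariant under basic moves.

Fix a vertex $b$. Describe $G$ by the graph $G_1=G-b$ and the indicator vector $s$ of the neighbours of $b$. Then
\[
f(G)=\sum_{H}M(H,s)\,(-1)^{(G_1,H)},
\]
where $H$ runs over the graphs on $V\setminus\{b\}$. Let $s_a=1$. The pivot~\eqref{eq:pivot} fixes $s$ and acts linearly on $G_1$. Its adjoint replaces $H_{ak}$ by $\sum_l s_lH_{lk}$ for $k\neq a$. In other words, it replaces the $a$th basis vector $u$ by the vector $v$ with coordinates $s$. In the new basis, $u$ has coordinates $s$. So pivot invariance is~\eqref{eq:ex}.
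\end{proof}

\subsection{Self-dual weights}

\begin{definition}
Let $W$ be a symplectic space over $\FF_2$. A function $w$ on $W$ is a \emph{self-dual weight} if
\begin{itemize}
\item[(a)] $w(\alpha+\beta)=w(\beta)$ whenever $w(\alpha)\ne0$ and $\langle\alpha,\beta\rangle=1$;
\item[(b)] $\sum_\alpha w(\alpha)(-1)^{\langle\alpha,\beta\rangle}=\sqrt{|W|}\;w(\beta)$ for every $\beta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:weights}
For a self-dual weight $w$, the following function lies in $\cW_n$:
\[
Z_w(G)=\sum_{\sigma\colon V\to W}\ \prod_{v\in V}w(\sigma_v)\prod_{uv\text{ an edge of }G}(-1)^{\langle\sigma_u,\sigma_v\rangle}.
\]
\end{proposition}

\begin{proof}
Its transform is $c(B)=\sum_\sigma\prod_{u\in B}w(\sigma(u))$, where $\sigma$ runs over the linear maps $E\to W$ that preserve the forms. By (a), this is invariant under basic moves. By (b),
\[
M(B,s)=\sqrt{|W|}\,\sum_\sigma w(\sigma(s))\prod_{u\in B}w(\sigma(u)),
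\]
which gives~\eqref{eq:ex}.
\end{proof}

For $d=2^k$, let $(W_d,Q_d)$ be the sum of $k$ planes, each with the quadratic form $xy$. Then $|W_d|=d^2$. For a symmetric $n\times n$ matrix $N$ we have
\begin{equation}\label{eq:gauss}
\sum_{\sigma\colon V\to W_d}(-1)^{\sum_{u<v}N_{uv}\langle\sigma_u,\sigma_v\rangle+\sum_vN_{vv}Q_d(\sigma_v)}=d^{\,n+\nu(N)},
\end{equation}
because each plane contributes $\sum_{x,y}(-1)^{x^{t}Ny}=2^{n+\nu(N)}$.

\begin{example}
On $W_p\oplus W_q$, take $w=p^{-1}\one_{W_p}+q^{-1}\one_{W_q}$. Condition (a) is clear. The sum in (b) is $p\one_{W_q}+q\one_{W_p}=pq\,w$. By~\eqref{eq:gauss}, $Z_w=P(p,q)$.
\end{example}

\begin{example}
On $W_d$, take $w=\one_{\{0\}}+d^{-1}(1-(-1)^{Q_d})$. Condition (a) holds because the transvection along a vector with $Q_d=1$ preserves $Q_d$. The sum in (b) is $1+d\one_{\{0\}}-(-1)^{Q_d}=d\,w$. By~\eqref{eq:gauss}, $Z_w=S(d)$.
\end{example}

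\begin{example}\label{ex:X}
Let $W$ consist of the even subsets of $\{1,\dots,10\}$ modulo complementation, with the form $|\alpha\cap\beta|\bmod2$. Then $|W|=16^2$. Put $w=3,1,0$ on the classes of sets of size $0,2,4$, respectively. The transvection along a pair is a transposition, so (a) holds. For $|\beta|=k$, the sum in (b) is
\[
3+\tfrac12\bigl((10-2k)^2-10\bigr),
\]
which equals $48,16,0$ for $k=0,2,4$. Thus $w$ is self-dual, and $Z_w=X$.
\end{example}

The values of $P$ and $S$ at powers of two span the same space as their coefficients. Hence all the invariants in Theorem~\ref{thm:main} lie in $\cW_n$. Let $\cS_n$ be the span of their transforms.

\section{Proof of the classification}\label{sec:proof}

For $n\le2$, the coefficients of $P$ span all graph invariants, so we assume $n\ge3$. Given an admissible function, we subtract elements of $\cS_n$ to make it vanish first on connected graphs, then on graphs with two components, and finally everywhere.

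\subsection{Equivalence classes of connected graphs}

A basis $B$ defines a quadratic form $Q_B$, which has polarization $\langle\,,\rangle$ and equals $1$ on $B$. Basic moves preserve this form. A quadratic form of given dimension and rank (that of its polarization) has one of three types. Either it is nonzero on the radical, or it vanishes there and has Arf invariant $0$ or $1$.

The \emph{line graph} of a loopless multigraph has the edges of the multigraph as its vertices. Two of them are adjacent if they have exactly one node in common. For $4\le m\le n+1$, the \emph{broom} $D(m,n)$ is the line graph of the path with nodes $1,\dots,m$ and edges $\varepsilon_i=\{i,i+1\}$, in which $\varepsilon_1$ is repeated so that there are $n$ edges in all.

We use the following result of Brown and Humphries \cite[Theorems 3.3, 4.1, 4.2]{BH} and Janssen~\cite{Ja}. It is stated with explicit normal forms in \cite[Sec.~2]{Se}, where the last assertion of part (1) can also be found.

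\begin{theorem}\label{thm:BHJ}
Let $n\ge3$.
\begin{enumerate}
\item A connected graph on $n$ vertices is equivalent either to a broom or to a tree containing the Dynkin diagram $E_6$, but not to both. In the second case we say that it has \emph{type $E$}. A connected graph with an induced subgraph $E_6$ has type $E$.
\item Two graphs of type $E$ are equivalent if and only if their quadratic forms are isomorphic. The forms that occur are those of rank at least $6$, except the form of rank $6$ that vanishes on the radical and has Arf invariant $0$.
\end{enumerate}
\end{theorem}

Thus there are $\lfloor3n/2\rfloor-8$ classes of type $E$ for $n\ge6$, and none for $n<6$.

For a broom, let $\partial v$ be the mod $2$ boundary of a sum of edges $v$. It is an even set of nodes, and
\[
\langle u,v\rangle=|\partial u\cap\partial v|,\qquad Q(v)=|\partial v|/2\pmod 2 .
\]
For $m=4$ the rank is $2$. For $m=5,6$ it is $4$, and $Q$ vanishes on the radical only for $m=5$. For $m=7,8$ the rank is $6$, the form vanishes on the radical, and it equals $1$ on $28$ of the $64$ cosets. So both of these brooms have the form excluded in Theorem~\ref{thm:BHJ}(2). Consequently, the classes of type $E$ and the brooms with $m\le7$ have pairwise non-isomorphic forms.

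A basic move in a line graph replaces an edge $\{x,y\}$ by $\{x,z\}$, where $\{y,z\}$ is another edge. Hence every graph equivalent to $D(m,n)$ is the line graph of a connected multigraph with $m$ nodes.

\begin{lemma}\label{l:root}
Let $m\geq5$, and let $H$ have an induced path with $m-1$ vertices. Suppose that every other vertex has the same neighbours on this path as some vertex of the path. If $H$ is a line graph, then the multigraph consists of a path with $m$ nodes and parallel copies of its edges, apart from isolated nodes.
\end{lemma}

\begin{proof}
Distinct vertices of the induced path have different neighbourhoods, so the corresponding edges are not parallel. Non-consecutive ones are therefore disjoint, and together they form a path with $m$ nodes.

Let an edge $\varepsilon$ have the same neighbours on the path as the path edge $\varepsilon'$. The nodes of the path that belong to $\varepsilon\triangle\varepsilon'$ form a set that meets every path edge evenly. This set is empty or has $m$ elements. Since $m>4$, it is empty, and $\varepsilon$ is parallel to $\varepsilon'$.
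\end{proof}

\subsection{Values on connected graphs}

\begin{proposition}\label{p:exist}
An element of $\cS_n$ can take arbitrary prescribed values on the classes of type $E$ and on the brooms with $m\le8$. The transform of $X$ is needed for this exactly when $n\ge7$.
\end{proposition}

\begin{proof}
Let $B$ be connected. Up to nonzero factors that do not depend on $B$, the transforms of $P(d,d)$ and $S(d)$ at $B$ are the numbers
\begin{align*}
a_d(Q_B)&=\#\{\text{linear maps }E\to W_d\text{ preserving the alternating forms}\},\\
b_d(Q_B)&=\#\{\text{linear maps }E\to W_d\text{ preserving the quadratic forms}\}.
\end{align*}
More generally, the transform of $P(p,q)$ at $B$ is a combination of $a_p$ and $a_q$.

We claim that the functions $a_d$ and $b_d$ span all isomorphism-invariant functions of quadratic forms on $\FF_2^n$. The space of quadratic forms is dual to the space of symmetric matrices, equivariantly under $GL_n(\FF_2)$. By~\eqref{eq:gauss}, the Fourier transform of $b_d$ is proportional to $d^{\nu(N)}$. The transform of $a_d$ is proportional to the same function restricted to alternating $N$ and extended by zero. A symmetric matrix over $\FF_2$ is determined up to congruence by its rank and by whether it is alternating. So these transforms span the invariant functions, and the claim follows.

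We can therefore prescribe the values on type $E$ and on the brooms with $m\le7$. The broom $D(8,n)$ exists for $n\ge7$, and $a_d,b_d$ do not distinguish it from $D(7,n)$. The transform of $X$ at a connected graph counts its realizations as a line graph on the nodes $1,\dots,10$. By Lemma~\ref{l:root}, it equals $10!/3!$ on $D(7,n)$ and $10!/2!$ on $D(8,n)$. These values differ.
\end{proof}

\begin{proposition}\label{p:conn}
An admissible function that vanishes on type $E$ and on the brooms with $m\le8$ vanishes on all connected graphs.
\end{proposition}

\begin{proof}
Let $8\le m\le n$, and suppose that $c$ vanishes on the brooms with at most $m$ nodes. We show that $x=c(D(m+1,n))$ is zero.

Take $B=D(m,n-1)$. For a node $k$, let $T_k$ be the functional that equals $1$ at $v$ when $k\in\partial v$. By Lemma~\ref{l:root}, the graph $B+T$ can be equivalent to a broom with more than $m$ nodes only if $T=T_k$ for some $k$.

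We have $B+T_m=D(m+1,n)$. The transvection along $\varepsilon_i$ transforms $B$ by basic moves, preserves its graph, and exchanges $T_i$ with $T_{i+1}$. So all the graphs $B+T_k$ are equivalent, and
\begin{equation}\label{eq:broom}
M(B,v)=c(B\sqcup\pt)+x\,(m-2|\partial v|).
\end{equation}

Put $u=\varepsilon_{m-1}$ and $B_0=B\setminus\{u\}$. Choose vectors $s,t$ with
\[
\partial s=\{1,2,3,m\},\qquad\partial t=\{1,2,3,4,5,m\}.
\]
Both complete $B_0$ to a basis. The only neighbour of $s$ in $B_0$ is $\varepsilon_3$, and the only neighbour of $t$ is $\varepsilon_5$. Hence $B_0\cup\{s\}$ contains an induced $E_6$, and so does $B_0\cup\{t\}$ if $m\ge9$.

If $m=8$, then $B_0\cup\{t\}$ satisfies Lemma~\ref{l:root} with seven nodes, where $t$ repeats $\varepsilon_6$. Its connected extensions are then of type $E$ or equivalent to brooms with at most eight nodes.

In every case, $c$ vanishes on all connected extensions of these two bases. So $M(B_0\cup\{s\},v)$ and $M(B_0\cup\{t\},v)$ do not depend on $v$. Three applications of~\eqref{eq:ex} give
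\begin{align*}
M(B,s)&=M(B_0\cup\{s\},u)=M(B_0\cup\{s\},t)\\
&=M(B_0\cup\{t\},s)=M(B_0\cup\{t\},u)=M(B,t).
\end{align*}
By~\eqref{eq:broom}, this reads $x(m-8)=x(m-12)$. Thus $x=0$.
\end{proof}

\subsection{Graphs with two components}

Call two connected bases of the same space \emph{close} if they differ in one vector and their common part is connected.

\begin{lemma}\label{l:close}
Two connected graphs of the same rank and with the same number $k\ge2$ of vertices are joined by a chain of isomorphisms and passages to close bases.
\end{lemma}

\begin{proof}
Fix a basis vector $x$ and a neighbour $y$ of it. If $x$ is not adjacent to all other vertices, take a vertex $u$ at maximal distance from $x$. Its removal leaves the graph connected. Replace $u$ by $u+y$, which is adjacent to $x$. Repeating this step, we make $x$ adjacent to all other vertices.

Spaces of the same dimension and rank are isometric, and the isometry group is transitive on the vectors outside the radical. So we may assume that the two bases lie in one space and have the same vector $x$. The Steinitz exchange lemma takes one basis to the other while keeping $x$. At each step $x$ is adjacent to all other vectors, so successive bases are close.
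\end{proof}

We next describe the transform of $P$. On graphs with $k$ vertices, the transform of $p^{\nu(G)}$ at a graph of rank $2r$ is a polynomial $\varphi_{k,r}(p)$. By~\eqref{eq:gauss}, for $p$ a power of two it is $p^{-k}$ times the number of form-preserving maps to $W_p$.

The Fourier transform is an automorphism of the space of functions of the rank. Hence the $\varphi_{k,r}$, for $0\le2r\le k$, form a basis of $\langle p^k,p^{k-2},\dots\rangle$. For $r\ge1$ they vanish at $p=\pm1$, and so they form a basis of
\[
\Pi_k(p)=(p^2-1)\,\langle p^{k-2},p^{k-4},\dots\rangle .
\]
Here only nonnegative powers are included. We also have
\begin{equation}\label{eq:rec}
4^r\,(\varphi_{k+2,r}-\varphi_{k+2,r+1})=\varphi_{k,r}\qquad(2r\le k).
\end{equation}
To see this, take a space of dimension $k+1$ and rank $2r$, and a nonzero radical vector $z$. Form the sum~\eqref{eq:m} at $z$ for the function $\varphi$. Adjoining $T$ preserves the rank for the $4^r$ functionals that vanish on the radical, and raises it by two otherwise. This gives the left side of~\eqref{eq:rec}. Counting maps to $W_p$ instead, the sum selects those that kill $z$, which gives the right side.

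The transform of $P$ at $H$ is the sum of $\varphi(H[A])(p)\,\varphi(H[V\setminus A])(q)$ over all unions $A$ of components of $H$. Applying a linear functional $\ell$ on $\QQ[p,q]$ to it, we get an element $c_\ell\in\cS_n$. Put
\[
R=\sum_{k=2}^{n-2}\Pi_k(p)\,\Pi_{n-k}(q).
\]
This space has the basis $(p^2-1)(q^2-1)p^iq^j$, where $i+j\le n-4$ and $i+j\equiv n\pmod2$. So $\dim R=\lfloor(n-2)^2/4\rfloor$, and the part of $R$ symmetric in $p,q$ has dimension $\binom{\lfloor n/2\rfloor}2$.

The five spaces
\[
\Pi_n(p),\quad\Pi_n(q),\quad q\,\Pi_{n-1}(p),\quad p\,\Pi_{n-1}(q),\quad R
\]
form a direct sum, as one sees by setting $q=\pm1$ and then $p=\pm1$. Take $\ell$ symmetric in $p,q$ and zero on the first two spaces. Then $c_\ell$ vanishes on connected graphs. If $C,C'$ are connected graphs with $k,l\ge2$ vertices and ranks $2r,2r'$, then
\begin{equation}\label{eq:cl}
\begin{aligned}
c_\ell(C\sqcup\pt)&=2\ell\bigl(q\,\varphi_{k,r}(p)\bigr)&&(k=n-1),\\
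c_\ell(C\sqcup C')&=2\ell\bigl(\varphi_{k,r}(p)\,\varphi_{l,r'}(q)\bigr)&&(k+l=n).
\end{aligned}
\end{equation}

\begin{proposition}\label{p:two}
An admissible function that vanishes on connected graphs agrees with some $c_\ell$ on all graphs with at most two components. The restrictions of such functions to these graphs form a space of dimension
\[
\left\lfloor\frac{n-1}2\right\rfloor+\binom{\lfloor n/2\rfloor}2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an isolated vertex.} For connected $B$ we have $M(B,s)=c(B\sqcup\pt)$. By~\eqref{eq:ex} and Lemma~\ref{l:close}, this value depends only on the rank of $B$. There are $\lfloor(n-1)/2\rfloor$ possible ranks, and by~\eqref{eq:cl} the values can be prescribed freely. After subtracting some $c_\ell$, we may assume that $M(B,\cdot)=0$ for all connected $B$.

\emph{Step 2: dependence on the ranks only.} Let $B=C_1\sqcup C_2$, where the components span $E_1,E_2$ and $C_1$ has an edge. For $s_i\in E_i$,
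\[
M(B,s_1+s_2)=c(B\sqcup\pt)+M_1(s_1)+M_2(s_2),
\]
where $M_i$ is the part of~\eqref{eq:m} with $T\ne0$ supported on $C_i$.

Fix $y\in C_2$. If $s_1$ is outside the radical, replacing $y$ by $s_1+y$ gives a connected basis. Hence
\begin{equation}\label{eq:merge}
M(B,s_1+y)=0 ,
\end{equation}
and $M_1$ is constant outside the radical of $E_1$. By Fourier inversion, for $T\neq0$ the value $c((C_1+T)\sqcup C_2)$ depends only on the restriction of $T$ to that radical.

Passing to a close basis changes $T$ by a functional $\langle v,\cdot\rangle$ with $v\in E_1$, and this functional vanishes on the radical. By Lemma~\ref{l:close}, we can therefore write
\[
c(C\sqcup C')=\gamma(k,r;\,l,r')
\]
for connected graphs with $k,l\ge2$ vertices and ranks $2r,2r'$.

\emph{Step 3: a recurrence.} Take connected bases $C,C'$ of sizes $k,l\ge2$ and ranks $2r,2r'$, now with $k+l=n-2$. Adjoin a radical vector $z$ to the orthogonal sum of their spans. Choose $x\in C$ and $y\in C'$, and put $u=x+z$, $v=y+z$.

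The basis $B=C\cup C'\cup\{u\}$ has the components $C_1=C\cup\{u\}$ and $C_2=C'$. By~\eqref{eq:merge},
\[
M(B,v)=M_1(z)-M_1(x)=4^r\bigl[\gamma(k+2,r;\,l,r')-\gamma(k+2,r+1;\,l,r')\bigr].
\]
The last equality is the rank count used for~\eqref{eq:rec}. Exchanging $u$ and $v$, we obtain
\begin{multline}\label{eq:gamma}
4^r\bigl[\gamma(k+2,r;\,l,r')-\gamma(k+2,r+1;\,l,r')\bigr]\\
=4^{r'}\bigl[\gamma(k,r;\,l+2,r')-\gamma(k,r;\,l+2,r'+1)\bigr].
\end{multline}

\emph{Step 4: solving the recurrence.} Consider all arrays $\gamma$ that satisfy~\eqref{eq:gamma}, without assuming symmetry between the two components. By induction on the size and then on the rank of the second component, such an array is determined by its entries with $r'=1$. The number of these entries is
\[
\sum_{k=2}^{n-2}\lfloor k/2\rfloor=\lfloor(n-2)^2/4\rfloor=\dim R .
\]
On the other hand, \eqref{eq:rec} shows that $\ell(\varphi_{k,r}(p)\varphi_{l,r'}(q))$ is a solution for each $\ell\in R^*$. The products span $R$, so distinct functionals give distinct solutions.

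Thus every solution has this form, and symmetric arrays correspond to symmetric functionals. Formula~\eqref{eq:cl} completes the proof.
\end{proof}

\subsection{Graphs with more components}

\begin{proposition}\label{p:three}
An admissible function that vanishes on all graphs with at most two components vanishes on every graph with an edge.
\end{proposition}

\begin{proof}
Let $3\le k\le n-1$, and suppose that $c$ vanishes on graphs with fewer than $k$ components. Then $M(B,\cdot)=0$ if $B$ has at most $k-2$ components.

Let $B$ have $k-1$ components and at least one edge. Then $M(B,s)=c(B\sqcup\pt)$ for every $s$. Take a non-isolated vertex $x$ and a vertex $y$ in another component. Replacing $y$ by $x+y$ merges two components, so~\eqref{eq:ex} gives $c(B\sqcup\pt)=0$. This settles the graphs with $k$ components that have an isolated vertex. It also shows that $M(B,\cdot)=0$ whenever $B$ has an edge and at most $k-1$ components.

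Now let $H$ have $k$ components and no isolated vertex. Delete from one component a vertex that does not disconnect it. We obtain a basis $B$ with components $C_1,C_2,C_3,\dots$, and $H=B+T$ with $T\ne0$ supported on $C_3$.

Choose $x\in C_1$, $y\in C_2$, and any $s$ in the span of $C_3$. Replacing $y$ by $x+y+s$ merges $C_1$ and $C_2$, so $M(B,x+y+s)=0$. In~\eqref{eq:m}, the functionals that meet two components contribute zero. Of the remaining terms, only those supported on $C_3$ depend on $s$. Their sum is therefore constant in $s$, and Fourier inversion gives $c(H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{p:exist}, \ref{p:conn}, \ref{p:two} and~\ref{p:three}, an admissible function differs from an element of $\cS_n$ by a function supported on the edgeless graph. Such a function is the transform of a constant, and hence of a multiple of $P(1,1)=2^n$. This proves the spanning assertion.

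The transform of $X$ was used only in Proposition~\ref{p:exist}, and only for $n\ge7$. In that range it separates two connected graphs on which the transforms of $P$ and $S$ agree. This proves the assertion about $X$.

Let $\kappa_n$ be the number of classes of type $E$ plus the number of brooms with $m\le8$. Then $\kappa_n=1,2,3,5$ for $n=3,4,5,6$, and $\kappa_n=\lfloor3n/2\rfloor-3$ for $n\ge7$. The four propositions give
\[
\dim\cW_n=\kappa_n+\left\lfloor\frac{n-1}2\right\rfloor+\binom{\lfloor n/2\rfloor}2+1 .
\]
Since $\lfloor3n/2\rfloor+\lfloor(n-1)/2\rfloor=2n-1$, these are the stated dimensions.
\end{proof}

\section{Miscellaneous}\label{sec:misc}

\subsection{Remarks on Lie algebras}

The following interpretation is not used above. Represent each $\alpha\in W$ by a Hermitian Pauli matrix $\widehat\alpha$, and put $\Omega=\sum_\alpha w(\alpha)\,\widehat\alpha\otimes\widehat\alpha$. Placing $\Omega$ on every chord of a chord diagram and taking the normalized trace gives the value of $Z_w$ on its intersection graph.

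Condition (a) makes the support of $w$ span a Lie algebra, with $\Omega$ an invariant tensor. Lie algebras spanned by Pauli matrices were classified through basic moves in~\cite{ACEB}. Condition (b) says that $\Omega$ is unchanged by composition with the flip of the two factors. This is the algebraic form of a Morse perestroika, and it is also the symmetry of the triple product in a Jordan pair~\cite{Lo}.

Our three weights correspond to $\mathfrak{gl}_p\oplus\mathfrak{gl}_q$ acting on $p\times q$ matrices, to $\mathfrak{so}_d\oplus\mathfrak{gl}_1$ acting on vectors, and to $\mathfrak{so}_{10}\oplus\mathfrak{gl}_1$ acting on half-spinors. These are the tangent spaces of the Grassmannians, the quadrics, and the complex Cayley plane.

\subsection{Open questions}

\begin{problem}
Classify the perestroika-invariant $4$-invariants of $L$-spaces that are not even.
\end{problem}

The Hermitian symmetric spaces of the remaining types also give perestroika-invariant weight systems on oriented ribbon graphs. Our method uses all $L$-spaces, including those that do not come from ribbon graphs, and so it leaves the following question open.

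\begin{problem}
Describe all perestroika-invariant weight systems on connected oriented ribbon graphs. Does each of them depend only on the $L$-space?
\end{problem}

\end{document}
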